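\documentclass[draftclsnofoot, onecolumn, 12pt]{IEEEtran}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[noadjust]{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The Exact Computation-Communication Tradeoff of Multi-Access Distributed Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-access distributed computing (MADC), $\Lambda$ mappers process the input files, and each reducer reads the output of $\alpha$ mappers before the reducers exchange what is missing over a broadcast link. For the combinatorial topology, which has one reducer per set of $\alpha$ mappers, Brunero and Elia determined the optimal communication load to within a factor of $1.5$ and the optimal max-link load to within a factor of $4$. We close both gaps. For all $\Lambda$ and $\alpha$, the optimal communication load at integer computation load $r$ is $\binom{\Lambda-\alpha}{r}/\big[\binom{\Lambda}{r}\big(\binom{r+\alpha}{r}-1\big)\big]$, and it is linear between consecutive integers. The converse covers arbitrary file assignments and nonlinear codes. We also find the full region of achievable computation loads, communication loads and download costs. These results follow from a new entropy inequality that holds for every topology, and which therefore bears on the question of which topology is best. When each file is mapped at most $r$ times, no topology has a coding gain above $\binom{r+\alpha}{r}-1$. Among topologies in which all mappers have the same degree, the combinatorial one has the smallest load if $\alpha=1$ or $r=1$, and for fixed integers $\alpha,r\geq2$ it is suboptimal by a factor $1+\Theta(\Lambda^{-2})$.
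\end{abstract}

\section{Introduction}

A MapReduce job~\cite{Dean} evaluates several functions of a large data set in three phases. The input files are first \emph{mapped} to intermediate values (IVs), these values are \emph{shuffled} among the machines, and each machine then \emph{reduces} the values it has gathered to its share of the output. The shuffle is often the slowest phase. Li, Maddah-Ali, Yu and Avestimehr~\cite{Li} showed that mapping each file $r$ times lets coding cut the shuffle traffic by a factor $r$, and that no scheme does better. Their framework is known as coded distributed computing (CDC).

\subsection{Multi-Access Distributed Computing}

Brunero and Elia~\cite{BE} extended CDC by separating the $\Lambda$ mappers from the reducers and connecting each reducer to $\alpha$ mappers. For the \emph{combinatorial topology}, in which every set of $\alpha$ mappers serves exactly one reducer, they proved at integer computation load $r$ that the optimal communication load satisfies
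\begin{equation}\label{eq:old}
\frac{\binom{\Lambda-\alpha}{r}}{\binom{\Lambda}{r}\binom{r+\alpha}{r}}\;\leq\;L^\star(r)\;\leq\;\frac{\binom{\Lambda-\alpha}{r}}{\binom{\Lambda}{r}\left(\binom{r+\alpha}{r}-1\right)}.
\end{equation}
The case $\alpha=1$ is settled by~\cite{Li}, and for $\alpha\geq2$ the two sides differ by a factor of up to $1.5$. They also took the mapper-to-reducer links into account, determined the optimal load of the busiest link to within a factor of $4$, and asked which topology performs best.

The lower bound in~\eqref{eq:old} adapts an index coding argument from multi-access caching~\cite{BEcaching}. That argument also applies to a transmitter that knows all the IVs, and such a transmitter attains the bound by using the delivery scheme of~\cite{MKR}. A better converse must therefore exploit the fact that each message is formed by a reducer with only partial knowledge.

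Sasi, G\"unl\"u and Rajan~\cite{SGR} later described MADC schemes by arrays, introduced further topologies, derived a lower bound for homogeneous networks, and identified certain cases in which the scheme of~\cite{BE} is optimal. Topologies from $t$-designs appear in~\cite{SG}, and privacy is studied in~\cite{Sasi}. To our knowledge, the optimal load for general $\Lambda$, $\alpha$ and $r$ has remained unknown.

\subsection{Contributions}

We prove that the upper bound in~\eqref{eq:old} is the exact optimum for all parameters, with no restriction on the file assignment or on the code. We then determine all achievable triples of computation load, communication load and download cost, which gives the exact max-link load. Our converse holds for any topology. Together with a matching scheme for slightly unbalanced systems, it shows that the combinatorial topology has the largest possible coding gain, and that its load is very close to, but in general not equal to, the best among regular topologies.

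As in~\cite{Li,BE}, the converse reveals the data of the mappers one mapper at a time, and it uses the subadditivity step of~\cite{Li}. The new ingredient is to divide the remaining entropy of the broadcast into $\alpha$ parts, according to how many unrevealed mappers each sender can access. We weight these parts by functions built from a renewal equation. The weights are chosen so that all unknown terms cancel, leaving the coefficient
\begin{equation}
\sum_{n\geq1}\binom{t+\alpha}{\alpha}^{-n}=\frac{1}{\binom{t+\alpha}{\alpha}-1}
\end{equation}
for a file that is mapped $t$ times. The lower bound in~\eqref{eq:old} corresponds to the first term of this series.

\subsection{Paper Outline}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:example} illustrates the converse, which is proved in Section~\ref{sec:converse}. Sections~\ref{sec:scheme}--\ref{sec:topology} prove the other theorems, and Section~\ref{sec:conclusions} lists what remains open. Three lemmas are proved in the appendices.

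\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$, and $[n]_m$ is the family of $m$-element subsets of $[n]$. We abbreviate $\cS\cup\{k\}$ to $\cS+k$, and we set $\binom{n}{k}=0$ for $n<k$. Entropies are in bits, and an empty tuple of random variables is a constant.

\section{System Model}\label{sec:model}

We use the model of~\cite{BE}, allowing a general topology. There are $N$ files and $Q$ output functions. Function $q$ is computed from $N$ intermediate values $V_{q,1},\dots,V_{q,N}$ of $T$ bits each, where $V_{q,n}$ is obtained from file $n$. As in~\cite{Li,BE}, the IVs are modeled as independent and uniform.

Each of the $K$ reducers is connected to a set of $\alpha$ of the $\Lambda$ mappers, called its \emph{access set}, and is responsible for $Q/K$ of the functions. Every function has exactly one reducer. The list of access sets, in which repetitions are allowed, is the \emph{topology}. It is \emph{regular} if all mappers are connected to the same number of reducers. It is \emph{combinatorial} if each set in $[\Lambda]_\alpha$ occurs once, so that $K=\binom{\Lambda}{\alpha}$.

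In the map phase, file $n$ is given to a nonempty set $\cT_n\subseteq[\Lambda]$ of mappers, each of which computes all $Q$ of its IVs. In the shuffle phase, each reducer broadcasts a message of fixed length, which is an arbitrary function of the IVs computed by its mappers. In the reduce phase, each reducer must recover all the IVs of its functions from the broadcast messages and the IVs of its mappers.

\begin{definition}[Computation Load]
The computation load of a scheme is $\frac1N\sum_{n\in[N]}|\cT_n|$.
\end{definition}

\begin{definition}[Communication Load]
The communication load is the total length of the broadcast messages, divided by $QNT$.
\end{definition}

\begin{definition}[Download Cost]
The download cost is the largest number of bits carried by a link from a mapper to a reducer, divided by $QNT$. Following~\cite{BE}, each reducer must obtain over these links all the IVs computed by its mappers.
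\end{definition}

For the combinatorial topology and $r\in[1,\Lambda]$, a triple $(r,L,J)$ is \emph{achievable} if, for every $\varepsilon>0$, some scheme with some $N$, $Q$ and $T$ has computation load at most $r$, communication load at most $L+\varepsilon$ and download cost at most $J+\varepsilon$. For fixed $r$, the infimum of $L$ over achievable triples is $L^\star(r)$, and the infimum of $\max\{L,J\}$ is $L^\star_{\textnormal{max-link}}(r)$.

In the sequel, $\cU$ and $\cR$ range over $[\Lambda]_\alpha$, and $\cT$ ranges over the nonempty subsets of $[\Lambda]$. Let $\sigma_\cU$ be the fraction of functions whose reducer has access set $\cU$, and let $\tau_\cT$ be the fraction of files with $\cT_n=\cT$. We collect the IVs of these functions and files in a variable $W_{\cU,\cT}$. The variables $W_{\cU,\cT}$ are independent, and $H(W_{\cU,\cT})=\sigma_\cU\tau_\cT QNT$. A reducer with access set $\cR$ knows
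\begin{equation}
C_\cR\coloneqq(W_{\cU,\cT}:\cT\cap\cR\neq\emptyset).
\end{equation}
We let $X_\cR$ be the concatenation of the messages of all such reducers, and we put $X\coloneqq(X_\cR:\cR\in[\Lambda]_\alpha)$. Thus $X_\cR$ is a function of $C_\cR$, and $W_{\cU,\cT}$ is a function of $(X,C_\cU)$.

\section{Main Results}\label{sec:results}

For $t\in[\Lambda]$, define
\begin{equation}
G_t\coloneqq\binom{t+\alpha}{\alpha}-1,\qquad
\mu_t\coloneqq\frac{\binom{\Lambda-t}{\alpha}}{\binom{\Lambda}{\alpha}}=\frac{\binom{\Lambda-\alpha}{t}}{\binom{\Lambda}{t}},\qquad
L_t\coloneqq\frac{\mu_t}{G_t},\qquad
J_t\coloneqq\frac{1-\mu_t}{\alpha}.
\end{equation}
In the combinatorial topology, $\mu_t$ is the fraction of reducers that cannot access a given file mapped $t$ times. We denote by $\bar\mu$, $\bar L$ and $\bar J$ the piecewise linear functions on $[1,\Lambda]$ that interpolate $\mu_t$, $L_t$ and $J_t$.

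\subsection{Characterizing the Communication Load}

Our main result is that the scheme of~\cite{BE} cannot be improved.

\begin{theorem}[Optimal Communication Load]\label{thm:main}
For the combinatorial topology with any $\Lambda$ and any $\alpha\in[\Lambda]$, we have $L^\star(r)=\bar L(r)$ for all $r\in[1,\Lambda]$. That is, $L^\star$ is the piecewise linear curve through the points
\begin{equation}
\left(r,\ \frac{\binom{\Lambda-\alpha}{r}}{\binom{\Lambda}{r}\left(\binom{r+\alpha}{r}-1\right)}\right),\qquad r\in[\Lambda].
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:loads}.
\end{proof}

The lower bound is a special case of the following theorem, which assumes no symmetry.

\begin{theorem}[Converse Bound]\label{thm:converse}
For any topology and any file assignment, the communication load $L$ of every scheme satisfies
\begin{equation}\label{eq:converse}
L\geq\sum_{\cU,\cT:\,\cU\cap\cT=\emptyset}\frac{\sigma_\cU\tau_\cT}{G_{|\cT|}}.
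\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:converse}.
\end{proof}

The bound also applies when some reducers have fewer than $\alpha$ mappers, since their access sets can be completed with extra mappers that hold no files. It is tight for all symmetric systems and for all systems close enough to symmetric, in the following sense.

\begin{theorem}[Achievable Bound]\label{thm:scheme}
Suppose that $\sigma_\cU>0$ for all $\cU\in[\Lambda]_\alpha$, and that every $\cZ\subseteq[\Lambda]$ with $|\cZ|>\alpha$ satisfies
\begin{equation}\label{eq:balance}
G_{|\cZ|-\alpha}\max_{\cU\subseteq\cZ}\sigma_\cU\tau_{\cZ\setminus\cU}\leq\sum_{\cU\subseteq\cZ}\sigma_\cU\tau_{\cZ\setminus\cU}.
\end{equation}
If $T$ is a multiple of $G_1,\dots,G_\Lambda$, then some scheme attains equality in~\eqref{eq:converse}.
\end{theorem}
\begin{proof}
See Section~\ref{sec:scheme}.
\end{proof}

\begin{remark}
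The number $G_r$ has a combinatorial explanation. Suppose that a sender $\cR$ transmits the XOR of pieces of $W_{\cU_1,\cT_1},\dots,W_{\cU_n,\cT_n}$, where $|\cT_i|=r$ and $\cU_i\cap\cT_i=\emptyset$, and that each receiver decodes its piece from this XOR and its side information. Then $\cU_i$ meets $\cT_l$ for $i\neq l$, and $\cR$ meets every $\cT_l$. Pairing $\cR$ with $r$ new points, the skew version~\cite{Frankl} of Bollob\'as's set-pair theorem~\cite{Bollobas} gives $n+1\leq\binom{r+\alpha}{\alpha}$. Theorem~\ref{thm:converse} extends this count to arbitrary codes and to files with different multiplicities. Its proof does not use the set-pair theorem.
\end{remark}

\subsection{Characterizing the Max-Link Load}

Mapping a file more often lowers the communication load but raises the download cost. The next theorem determines this tradeoff.

\begin{theorem}[Optimal Max-Link Load]\label{thm:maxlink}
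For the combinatorial topology, $(r,L,J)$ is achievable if and only if $L\geq\bar L(s)$ and $J\geq\bar J(s)$ for some $s\in[1,r]$. Consequently,
\begin{equation}\label{eq:maxlink}
L^\star_{\textnormal{max-link}}(r)=\min_{s\in[1,r]}\max\{\bar L(s),\bar J(s)\}=
\begin{cases}
1/\Lambda,&\Lambda\leq2\alpha,\\
\bar L(\min\{r,r_0\}),&\Lambda>2\alpha,
\end{cases}
\end{equation}
where $r_0$ is the unique solution of $\bar L(r_0)=\bar J(r_0)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:loads}.
\end{proof}

The saturation at $r_0$ is caused by the requirement that reducers download everything their mappers compute. If this requirement is dropped, the broadcast link is the only bottleneck over a wide range of $r$.

\begin{theorem}[Coded Downloads]\label{thm:coded}
Consider the combinatorial topology, but let each mapper send arbitrary functions of its IVs, and let each reducer encode and decode from what it receives. Then the optimal max-link load is $\bar L(r)$ for $1\leq r\leq\lfloor(\Lambda-\alpha)/2\rfloor$.
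\end{theorem}
\begin{proof}
See Section~\ref{sec:loads}.
\end{proof}

\subsection{Characterizing the Role of the Topology}

Sending every missing IV uncoded costs $\sum_{\cU\cap\cT=\emptyset}\sigma_\cU\tau_\cT$, and the \emph{coding gain} of a scheme is the ratio of this number to its load. By Theorem~\ref{thm:converse}, if each file is mapped at most $r$ times, then no topology and no scheme has a coding gain above $G_r$. In this sense the combinatorial topology is optimal.

To compare loads rather than gains, the topologies must be restricted, since the load is zero when all reducers share a mapper that holds every file. Let $L^\star_{\textnormal{reg}}(r)$ be the infimum of the communication load over all regular topologies with the given $\Lambda$ and $\alpha$ and any number of reducers, and over all schemes with computation load at most $r$. Clearly $L^\star_{\textnormal{reg}}(r)\leq L^\star(r)$.

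\begin{theorem}[Best Regular Topology]\label{thm:topology}
Let $r\in[\Lambda-\alpha]$. If $\Lambda>\alpha r$, then
\begin{equation}\label{eq:toplower}
\frac{L^\star_{\textnormal{reg}}(r)}{L^\star(r)}\geq1-\frac{2\binom{\alpha}{2}\binom{r}{2}}{(\Lambda-1)(\Lambda-\alpha r)}.
\end{equation}
If $\alpha\geq2$ and $r\geq2$, then
\begin{equation}\label{eq:topupper}
\frac{L^\star_{\textnormal{reg}}(r)}{L^\star(r)}\leq1-\frac{1}{72\binom{r+\alpha}{\alpha}^2\binom{\Lambda-2}{2}}.
\end{equation}
Hence the combinatorial topology is optimal among regular topologies if and only if $\alpha=1$ or $r=1$, and for fixed $\alpha,r\geq2$ the ratio is $1-\Theta(\Lambda^{-2})$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:topology}.
\end{proof}

\section{Illustrative Example of the Converse}\label{sec:example}

Take the combinatorial topology with $\Lambda=4$, $\alpha=2$ and $r=1$, where~\eqref{eq:old} gives $1/6\leq L^\star(1)\leq1/4$. Each file is mapped exactly once. Fix a mapper $k$, say with $N_k$ files, and reveal the IVs of all other files. The three reducers not connected to $k$ now have nothing new to send, yet they must still learn $QN_kT/2$ bits. The messages of the three reducers connected to $k$ therefore have total length at least $QN_kT/2$. Summing over $k$ counts each message twice, so $2L\geq1/2$ and $L^\star(1)=1/4$.

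When files are mapped more than once, a single step is not enough. We keep a set $\cS$ of unrevealed mappers and let it shrink from $[\Lambda]$ to $\emptyset$. For $\alpha=2$, the senders that can still contribute have either one or two mappers in $\cS$. We give the entropy of these two groups the weights
\begin{equation}
p_1(y)=\frac{3+2y+y^2}{6y},\qquad p_2(y)=\frac{1+y+y^2}{3y},
\end{equation}
where $y$ is the density of $\cS$. The proof below shows that, with these weights, a demanded bit of a file mapped $t$ times contributes at least
\begin{equation}
\int_0^12(1-y)\,p_2(y)\,y^t\,dy=\frac{2}{t(t+3)}=\frac{1}{G_t}
\end{equation}
to the entropy of the broadcast. For $\alpha=2$, Lemma~\ref{lem:weights} below can be checked directly with these functions and with $f_0=0$, $f_1=(1+2y+3y^2)/(6y)$ and $f_2=\omega=p_2$.

\section{Proof of Converse Bound in Theorem~\ref{thm:converse}}\label{sec:converse}

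Put $I_{\cU,\cT}\coloneqq I(W_{\cU,\cT};X\mid C_\cU)$. We prove that
\begin{equation}\label{eq:key}
H(X)\geq\sum_{\cU,\cT:\,\cU\cap\cT=\emptyset}\frac{I_{\cU,\cT}}{G_{|\cT|}},
\end{equation}
using only that the $W_{\cU,\cT}$ are independent and that each $X_\cR$ is a function of $C_\cR$. This implies the theorem, because $H(X)\leq LQNT$ and correct decoding gives $I_{\cU,\cT}=H(W_{\cU,\cT})$ whenever $\cU\cap\cT=\emptyset$.

\subsection{Dividing the Entropy Among the Senders}

For $\cS\subseteq[\Lambda]$, define
\begin{align}
F_\cS&\coloneqq(W_{\cU,\cT}:\cT\not\subseteq\cS),\\
D_\cS&\coloneqq(W_{\cU,\cT}:\cT\subseteq\cS,\ \cU\cap\cS=\emptyset),\\
Y_\cS&\coloneqq(F_\cS,D_\cS).
\end{align}
Here $F_\cS$ is what the mappers outside $\cS$ compute, and $D_\cS$ is what the reducers disjoint from $\cS$ need in addition. For $j\in[0:\alpha]$, let
\begin{equation}
X^\cS_j\coloneqq(X_\cR:|\cR\cap\cS|=j),\qquad X^\cS_{<j}\coloneqq(X^\cS_0,\dots,X^\cS_{j-1}),
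\end{equation}
and for $j\in[\alpha]$ let
\begin{equation}
h_j(\cS)\coloneqq H(X^\cS_j\mid X^\cS_{<j},Y_\cS),\qquad
e_j(\cS)\coloneqq I(X^\cS_j;D_\cS\mid X^\cS_{<j},F_\cS).
\end{equation}
If $\cR\cap\cS=\emptyset$, then $C_\cR$ is part of $F_\cS$. In particular, $X^\cS_0$ is a function of $F_\cS$. The chain rule, independence and subadditivity now give
\begin{align}
\sum_{j\in[\alpha]}e_j(\cS)&=I(X;D_\cS\mid F_\cS)=H(D_\cS)-H(D_\cS\mid X,F_\cS)\notag\\
&\geq\sum_{\substack{\cT\subseteq\cS\\ \cU\cap\cS=\emptyset}}\big(H(W_{\cU,\cT})-H(W_{\cU,\cT}\mid X,C_\cU)\big)=\sum_{\substack{\cT\subseteq\cS\\ \cU\cap\cS=\emptyset}}I_{\cU,\cT}.\label{eq:decode}
\end{align}

Next we compare $\cS$ with $\cS+k$ for $k\notin\cS$. Let $D^k_\cS$ consist of those $W_{\cU,\cT}$ in $D_\cS$ for which $k\notin\cU$. Split $X^\cS_j$ into the messages $A^{\cS,k}_j$ of the senders $\cR\not\ni k$ and the messages $B^{\cS,k}_j$ of the senders $\cR\ni k$. For $j\in[0:\alpha]$, put
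\begin{align}
a_j(\cS,k)&\coloneqq H(A^{\cS,k}_j\mid X^\cS_{<j},F_\cS,D^k_\cS),\\
b_j(\cS,k)&\coloneqq H(B^{\cS,k}_j\mid A^{\cS,k}_j,X^\cS_{<j},F_\cS,D^k_\cS).
\end{align}
Note that $b_\alpha(\cS,k)=0$, since $B^{\cS,k}_\alpha$ is empty. Finally, for $k\in\cS$ and $j\in[\alpha]$, put
\begin{equation}
c_j(\cS,k)\coloneqq H\big((X_\cR:|\cR\cap\cS|=j,\ k\in\cR)\ \big|\ X^\cS_{<j},Y_\cS\big).
\end{equation}

\begin{lemma}\label{lem:local}
For all $\cS\subseteq[\Lambda]$ and $j\in[\alpha]$, the following hold.
\begin{enumerate}
\item[(i)] If $k\notin\cS$, then $c_j(\cS+k,k)\geq b_{j-1}(\cS,k)$ and $h_j(\cS+k)-c_j(\cS+k,k)\geq a_j(\cS,k)$.
\item[(ii)] $\sum_{k\in\cS}c_j(\cS,k)\geq j\,h_j(\cS)$.
\item[(iii)] $\sum_{k\notin\cS}b_j(\cS,k)\leq(\alpha-j)\big(h_j(\cS)+e_j(\cS)\big)$.
\item[(iv)] $\sum_{k\notin\cS}\sum_{i\in[j]}\big(a_i(\cS,k)+b_i(\cS,k)-h_i(\cS)\big)\geq\alpha\sum_{i\in[j]}e_i(\cS)$.
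\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

\subsection{Combining the Inequalities for a Given Set}

The next lemma provides the multipliers for the inequalities of Lemma~\ref{lem:local}. They depend only on $\alpha$.

\begin{lemma}\label{lem:weights}
There are continuously differentiable functions $\omega,p_1,\dots,p_\alpha$ and continuous functions $f_0,\dots,f_\alpha$ on $(0,1)$ such that $f_0=0$ and, for every $j\in[\alpha]$,
\begin{gather}
p_1\geq p_2\geq\dots\geq p_\alpha=\omega\geq f_j\geq0,\label{eq:Worder}\\
j\,p_j+(\alpha-j)f_j=\alpha\,\omega,\label{eq:Wbalance}\\
p_j'(y)=\frac{(\alpha-j)(p_j-f_j)}{1-y}-\frac{j(p_j-f_{j-1})}{y}.\label{eq:Wode}
\end{gather}
Moreover, $\omega(y)\to1$ as $y\to1$, and for every integer $t\geq1$,
\begin{equation}\label{eq:Wmoment}
\int_0^1\alpha(1-y)^{\alpha-1}\omega(y)\,y^t\,dy=\frac{1}{\binom{t+\alpha}{\alpha}-1}.
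\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:weights}.
\end{proof}

Fix $y\in(0,1)$ and evaluate all the weights at $y$. Sums over $j$ run over $[\alpha]$. For $k\notin\cS$, Lemma~\ref{lem:local}(i) and the nonnegativity of $p_j$ and $f_{j-1}$ give
\begin{equation}
p_jh_j(\cS+k)\geq p_ja_j(\cS,k)+f_{j-1}b_{j-1}(\cS,k)+(p_j-f_{j-1})\,c_j(\cS+k,k).
\end{equation}
Since $f_0=0$ and $b_\alpha=0$, we have $\sum_jf_{j-1}b_{j-1}=\sum_jf_jb_j$. Summing over $j$ and subtracting $\sum_jp_jh_j(\cS)$, we obtain
\begin{align}
\sum_jp_j\big(h_j(\cS+k)-h_j(\cS)\big)\geq{}&\sum_jp_j\big(a_j(\cS,k)+b_j(\cS,k)-h_j(\cS)\big)\notag\\
&-\sum_j(p_j-f_j)\,b_j(\cS,k)+\sum_j(p_j-f_{j-1})\,c_j(\cS+k,k).
\end{align}
Now sum over $k\notin\cS$. Multiplying Lemma~\ref{lem:local}(iv) by $p_j-p_{j+1}\geq0$, with $p_{\alpha+1}\coloneqq0$, and adding over $j$ shows that the first term on the right contributes at least $\alpha\sum_jp_je_j(\cS)$. To the second term we apply Lemma~\ref{lem:local}(iii), which is allowed because $p_j\geq f_j$. The coefficient of $e_j(\cS)$ is then
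\begin{equation}
\alpha p_j-(\alpha-j)(p_j-f_j)=\alpha\,\omega
\end{equation}
by~\eqref{eq:Wbalance}, and this does not depend on $j$. Therefore
\begin{align}
\sum_jp_j\sum_{k\notin\cS}\big(h_j(\cS+k)-h_j(\cS)\big)\geq{}&\alpha\,\omega\sum_je_j(\cS)-\sum_j(\alpha-j)(p_j-f_j)\,h_j(\cS)\notag\\
&+\sum_j(p_j-f_{j-1})\sum_{k\notin\cS}c_j(\cS+k,k).\label{eq:oneset}
\end{align}

\subsection{Averaging Over All Sets}

Let $\E_y$ denote expectation over a random set $\cS$ that contains each mapper independently with probability $y$. For any real functions $\varphi$ and $\psi$,
\begin{align}
\frac{1}{1-y}\,\E_y\sum_{k\notin\cS}\psi(\cS+k,k)&=\frac1y\,\E_y\sum_{k\in\cS}\psi(\cS,k),\label{eq:shift}\\
\frac{d}{dy}\,\E_y\varphi(\cS)&=\frac{1}{1-y}\,\E_y\sum_{k\notin\cS}\big(\varphi(\cS+k)-\varphi(\cS)\big).\label{eq:russo}
\end{align}
The first identity holds because $\Pr(\cS)/(1-y)=\Pr(\cS+k)/y$ for $k\notin\cS$. The second is the Margulis--Russo formula~\cite{Russo}, and it follows from the first by differentiating $\Pr(\cS)=y^{|\cS|}(1-y)^{\Lambda-|\cS|}$.

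Put $\bar h_j(y)\coloneqq\E_yh_j(\cS)$, which is a polynomial in $y$. Take the expectation of~\eqref{eq:oneset} and divide by $1-y$. On the left we use~\eqref{eq:russo}. In the last term we use~\eqref{eq:shift}, then Lemma~\ref{lem:local}(ii) together with $p_j\geq f_{j-1}$. This gives
\begin{equation}
\sum_jp_j\bar h_j'\geq\frac{\alpha\,\omega}{1-y}\,\E_y\sum_je_j(\cS)-\sum_j\left(\frac{(\alpha-j)(p_j-f_j)}{1-y}-\frac{j(p_j-f_{j-1})}{y}\right)\bar h_j.
\end{equation}
By~\eqref{eq:Wode}, the expression in parentheses is $p_j'$. For disjoint $\cU$ and $\cT$, the event that $\cT\subseteq\cS$ and $\cU\cap\cS=\emptyset$ has probability $y^{|\cT|}(1-y)^\alpha$. Hence, by~\eqref{eq:decode}, the function $\Phi\coloneqq\sum_jp_j\bar h_j$ satisfies
\begin{equation}\label{eq:potential}
\Phi'(y)\geq\alpha(1-y)^{\alpha-1}\omega(y)\sum_{\cU,\cT:\,\cU\cap\cT=\emptyset}I_{\cU,\cT}\,y^{|\cT|}.
\end{equation}

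We have $\Phi\geq0$ on $(0,1)$. For $\cS=[\Lambda]$, the tuple $Y_\cS$ is empty and $X^\cS_\alpha=X$, so $\bar h_\alpha(1)=H(X)$ and $\bar h_j(1)=0$ for $j<\alpha$. Also $0\leq p_j\leq\alpha\omega$ by~\eqref{eq:Worder} and~\eqref{eq:Wbalance}, and $p_\alpha=\omega\to1$ as $y\to1$. It follows that $\Phi(y)\to H(X)$ as $y\to1$. Integrating~\eqref{eq:potential} over $[\varepsilon,1-\varepsilon]$, letting $\varepsilon\to0$ and using~\eqref{eq:Wmoment} proves~\eqref{eq:key}. \qed

\begin{remark}
Inequality~\eqref{eq:key} does not assume correct decoding. If the error probability is at most $\varepsilon$, then Fano's inequality gives $I_{\cU,\cT}\geq(1-\varepsilon)H(W_{\cU,\cT})-1$ for disjoint $\cU$ and $\cT$. So Theorems~\ref{thm:main} and~\ref{thm:converse} remain valid in the limit for schemes whose error probability vanishes as $T\to\infty$.
\end{remark}

\section{Proof of Achievable Bound in Theorem~\ref{thm:scheme}}\label{sec:scheme}

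We use the scheme of~\cite{BE} with segments of unequal length, a device familiar from heterogeneous CDC~\cite{KWA}. Each missing variable $W_{\cU,\cT}$ is associated with the set $\cZ=\cU\cup\cT$, and we treat each $\cZ$ separately.

Fix $\cZ$ and let $G=G_{|\cZ|-\alpha}$, so that $\cZ$ has $G+1$ subsets of size $\alpha$. Let $s_\cU$ be the length of $W_{\cU,\cZ\setminus\cU}$ in bits, and let $s=\sum_{\cU\subseteq\cZ}s_\cU$. For $\cR\subseteq\cZ$, put $x_\cR\coloneqq s/G-s_\cR$. These numbers are integers, they are nonnegative by~\eqref{eq:balance}, and
\begin{equation}
\sum_{\cR\subseteq\cZ:\,\cR\neq\cU}x_\cR=s-(s-s_\cU)=s_\cU.
\end{equation}
We can therefore cut $W_{\cU,\cZ\setminus\cU}$ into segments indexed by the sets $\cR\subseteq\cZ$ with $\cR\neq\cU$, where segment $\cR$ has $x_\cR$ bits. For each $\cR\subseteq\cZ$, one reducer with access set $\cR$ broadcasts the XOR of the $G$ segments indexed by $\cR$.

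If $\cR\neq\cU$ are $\alpha$-subsets of $\cZ$, then $\cR$ meets $\cZ\setminus\cU$. So a reducer with access set in $\cZ$ knows all of the $G+1$ variables except the one indexed by its own access set. It can form its XOR, and it can extract its own segment from each of the other XORs. The number of bits sent for $\cZ$ is $\sum_\cR x_\cR=s/G$. Summing over $\cZ$ gives the right-hand side of~\eqref{eq:converse}. \qed

\section{Proof of Optimal Loads in Theorems~\ref{thm:main}, \ref{thm:maxlink} and~\ref{thm:coded}}\label{sec:loads}

In this section the topology is combinatorial, so $\sigma_\cU=1/K$. We need one elementary fact.

\begin{lemma}\label{lem:convex}
The function $\bar\mu$ is convex and nonincreasing, and $\bar L=\Psi\circ\bar\mu$ for a convex nondecreasing function $\Psi$ on $[0,\mu_1]$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:convex}.
\end{proof}

\subsection{Communication Load and Download Cost}

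Consider a scheme with computation load at most $r$, communication load $L$ and download cost $J$. Let $t=|\cT_n|$ for a uniformly random file $n$, so that $\E t\leq r$. By Jensen's inequality, $\bar\mu(r)\leq\E\mu_t\leq\bar\mu(1)$, so there is $s\in[1,r]$ with $\bar\mu(s)=\E\mu_t$. Theorem~\ref{thm:converse} and Lemma~\ref{lem:convex} give
\begin{equation}
L\geq\E L_t=\E\Psi(\mu_t)\geq\Psi(\E\mu_t)=\bar L(s)\geq\bar L(r).
\end{equation}
On average over the reducers, a reducer must download $(1-\E\mu_t)QNT$ independent bits through its $\alpha$ links. Hence $J\geq\bar J(s)$ for the same $s$. The set of triples described in Theorem~\ref{thm:maxlink} is closed, so it contains every achievable triple.

Conversely, let $s\in[1,r]$ be rational. As in~\cite{BE}, map each file $\lfloor s\rfloor$ or $\lceil s\rceil$ times, with mean $s$, in such a way that $\tau_\cT$ depends only on $|\cT|$. Then~\eqref{eq:balance} holds, and Theorem~\ref{thm:scheme} gives communication load $\bar L(s)$. Let reducer $\cU$ download the IVs of file $n$ in equal parts from the mappers in $\cU\cap\cT_n$, taking $T$ sufficiently divisible. By symmetry all links carry the same number of bits, so the download cost is $\bar J(s)$. An irrational $s$ is approximated from below. This proves Theorem~\ref{thm:main} and the first statement of Theorem~\ref{thm:maxlink}.

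For~\eqref{eq:maxlink}, note that $\bar L$ is nonincreasing and $\bar J$ is nondecreasing, with $\bar L(1)=(\Lambda-\alpha)/(\alpha\Lambda)$ and $\bar J(1)=1/\Lambda$. If $\Lambda\leq2\alpha$, then $\bar L(1)\leq\bar J(1)$ and $s=1$ is optimal. Otherwise $\bar L-\bar J$ is positive at $1$, decreases strictly on $[1,\Lambda-\alpha+1]$, and equals $-1/\alpha$ afterwards. It has a unique zero $r_0$, and $s=\min\{r,r_0\}$ is optimal. \qed

\subsection{Coded Downloads}

Under the assumptions of Theorem~\ref{thm:coded}, whatever reducer $\cR$ receives from its mappers is still a function of $C_\cR$. The lower bound $\bar L(r)$ therefore continues to hold.

For achievability, let $t$ be an integer with $2t\leq\Lambda-\alpha$, and use the symmetric scheme in which every file is mapped $t$ times. Each XOR has normalized length $1/\big(K\binom{\Lambda}{t}G_t\big)$. Reducer $\cU$ sends or uses $G_t+1$ XORs for each of the $\binom{\Lambda-\alpha}{t}$ sets $\cZ\supseteq\cU$ of size $t+\alpha$. For each of these XORs, it needs only the sum of those segments in the XOR that its mappers hold. Assign every such segment to one mapper in $\cU$ that holds it, and let each mapper send the sum of its assigned segments. The reducer also downloads the IVs of its own functions that its mappers hold. Each link then carries a normalized load of at most
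\begin{equation}
\frac{\mu_t(G_t+1)}{KG_t}+\frac{1-\mu_t}{K}\leq\frac{G_t+1}{KG_t}=\frac{\binom{t+\alpha}{\alpha}}{KG_t}\leq\frac{\binom{\Lambda-t}{\alpha}}{KG_t}=L_t.
\end{equation}
Dividing the files between two consecutive values of $t$ handles non-integer $r$. \qed

\section{Proof of Topology Bounds in Theorem~\ref{thm:topology}}\label{sec:topology}

\subsection{Lower Bound for All Regular Topologies}

In a regular topology, each mapper is connected to a fraction $\alpha/\Lambda$ of the reducers. By the union bound and Theorem~\ref{thm:converse},
\begin{equation}
L\geq\sum_\cT\tau_\cT\,\frac{\max\{1-\alpha|\cT|/\Lambda,\,0\}}{G_{|\cT|}}.
\end{equation}
The sequences $\max\{1-\alpha t/\Lambda,0\}$ and $1/G_t$ are nonnegative, nonincreasing and convex in $t$, the latter by~\eqref{eq:Wmoment}. Their product has the same properties, so Jensen's inequality gives $L^\star_{\textnormal{reg}}(r)\geq(1-\alpha r/\Lambda)/G_r$. On the other hand, $L^\star(r)=\mu_r/G_r$, and Bonferroni's inequality gives
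\begin{equation}
\mu_r\leq1-\frac{\alpha r}{\Lambda}+\binom r2\frac{\alpha(\alpha-1)}{\Lambda(\Lambda-1)}.
\end{equation}
Since $x/(x+d)\geq1-d/x$ for $x>0$ and $d\geq0$, these two estimates yield~\eqref{eq:toplower}.

\subsection{A Regular Topology With a Smaller Load}

The idea is to move reducers towards certain pairs of mappers and to move files away from the same pairs, while keeping~\eqref{eq:balance} valid. Let $\alpha,r\geq2$, so that $\Lambda\geq4$. Place the mappers on a cycle, and join two of them if their distance is at most $\lceil(\Lambda-1)/6\rceil$. This graph is regular, and its edge density $\delta$ lies in $[1/3,2/3]$. For a pair $e$ of mappers, let $\xi(e)=1-\delta$ if $e$ is an edge and $\xi(e)=-\delta$ otherwise. Then $\sum_{e\ni k}\xi(e)=0$ for every mapper $k$, and hence $\sum_e\xi(e)=0$.

Let $\chi(\cA)\in[-1,1]$ be the average of $\xi$ over the pairs in a set $\cA$. With $m=\binom{r+\alpha}{\alpha}$ and $\varepsilon=1/(4m)$, define
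\begin{equation}
\sigma_\cU=\frac{1+\varepsilon\chi(\cU)}{\binom{\Lambda}{\alpha}},\qquad
\tau_\cT=\frac{1-\varepsilon\chi(\cT)}{\binom{\Lambda}{r}}\quad\text{for }|\cT|=r,
\end{equation}
and $\tau_\cT=0$ otherwise. The sum of $\chi$ over all sets of a given size is zero. So is its sum over all sets of a given size that contain $k$, as this is a linear combination of $\sum_{e\ni k}\xi(e)$ and $\sum_{e\not\ni k}\xi(e)$. Thus $\sigma$ and $\tau$ are rational probability vectors that load all mappers equally. Repeating each access set $\cU$ a number of times proportional to $\sigma_\cU$ gives a regular topology.

Condition~\eqref{eq:balance} holds because $(1-\varepsilon)^2/(1+\varepsilon)^2\geq1-4\varepsilon=(m-1)/m$. By Theorem~\ref{thm:scheme}, we can achieve the load
\begin{equation}
L^\star(r)\,\E\big[(1+\varepsilon\chi(\cU))(1-\varepsilon\chi(\cT))\big]=L^\star(r)\big(1-\varepsilon^2\,\E[\xi(e)\xi(e')]\big).
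\end{equation}
Here $(\cU,\cT)$ is uniform over disjoint sets of sizes $\alpha$ and $r$, and $(e,e')$ is uniform over disjoint pairs. For fixed $e$, inclusion-exclusion gives $\sum_{e':\,e'\cap e=\emptyset}\xi(e')=\xi(e)$. Therefore
\begin{equation}
\E[\xi(e)\xi(e')]=\frac{\E[\xi(e)^2]}{\binom{\Lambda-2}{2}}=\frac{\delta(1-\delta)}{\binom{\Lambda-2}{2}}\geq\frac{2}{9\binom{\Lambda-2}{2}},
\end{equation}
which proves~\eqref{eq:topupper}. \qed

\section{Conclusions}\label{sec:conclusions}

We determined the optimal communication load and the optimal max-link load of MADC with combinatorial topology for all parameters. In particular, the shuffling scheme of Brunero and Elia is exactly optimal. The converse applies to every topology and shows that the coding gain of that scheme is the largest possible.

Some questions remain. Theorem~\ref{thm:topology} locates the load of the best regular topology only up to a relative error of order $\Lambda^{-2}$, and it does not identify that topology. When reducers have different access degrees, Theorem~\ref{thm:converse} uses only the largest degree, and we do not claim that it is tight. Finally, our proof uses the assumption of~\cite{BE} that a reducer's message depends only on the IVs of its mappers, so it does not cover interactive shuffling.

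\appendices

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

We use Shearer's inequality~\cite{CGFS} and its conditional counterpart~\cite{MT}. Let $Z=(Z_1,\dots,Z_n)$, and suppose that every index in $[n]$ lies in exactly $d$ of the sets $\cA_k\subseteq[n]$. Then, for any random variable $Y$,
\begin{equation}\label{eq:shearer}
\sum_kH(Z_{\cA_k}\mid Z_{[n]\setminus\cA_k},Y)\leq d\,H(Z\mid Y)\leq\sum_kH(Z_{\cA_k}\mid Y).
\end{equation}
Both bounds follow by expanding each entropy with the chain rule in increasing order of the indices, and comparing each term with $H(Z_i\mid Z_1,\dots,Z_{i-1},Y)$.

\emph{Part (i).} Omitting the superscripts of $A^{\cS,k}_j$ and $B^{\cS,k}_j$, we have
\begin{equation}
X^{\cS+k}_j=(B_{j-1},A_j),\qquad X^{\cS+k}_{<j}=(X^\cS_{<j-1},A_{j-1}).
\end{equation}
Therefore
\begin{align}
c_j(\cS+k,k)&=H(B_{j-1}\mid A_{j-1},X^\cS_{<j-1},Y_{\cS+k}),\\
h_j(\cS+k)-c_j(\cS+k,k)&=H(A_j\mid X^\cS_{<j},Y_{\cS+k}).
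\end{align}
It suffices to show that $Y_{\cS+k}$ is part of $(F_\cS,D^k_\cS)$, since conditioning does not increase entropy. Clearly $F_{\cS+k}$ is part of $F_\cS$. A component $W_{\cU,\cT}$ of $D_{\cS+k}$ belongs to $F_\cS$ if $k\in\cT$, and to $D^k_\cS$ otherwise.

\emph{Part (ii).} Each sender $\cR$ with $|\cR\cap\cS|=j$ contains exactly $j$ mappers $k\in\cS$. Apply the right inequality in~\eqref{eq:shearer} with $Z=X^\cS_j$ and $Y=(X^\cS_{<j},Y_\cS)$.

\emph{Part (iii).} Each such sender contains exactly $\alpha-j$ mappers $k\notin\cS$. Dropping $D^k_\cS$ from the conditioning and applying the left inequality in~\eqref{eq:shearer}, we get
\begin{equation}
\sum_{k\notin\cS}b_j(\cS,k)\leq\sum_{k\notin\cS}H(B^{\cS,k}_j\mid A^{\cS,k}_j,X^\cS_{<j},F_\cS)\leq(\alpha-j)\,H(X^\cS_j\mid X^\cS_{<j},F_\cS).
\end{equation}
The last entropy equals $h_j(\cS)+e_j(\cS)$.

\emph{Part (iv).} Let $P=(X^\cS_1,\dots,X^\cS_j)$, and let $E^k$ consist of those $W_{\cU,\cT}$ in $D_\cS$ for which $k\in\cU$, so that $D_\cS=(D^k_\cS,E^k)$. Recall that $X^\cS_0$ is a function of $F_\cS$. By the chain rule and the independence of the $W_{\cU,\cT}$,
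\begin{align}
\sum_{i\in[j]}\big(a_i(\cS,k)+b_i(\cS,k)-h_i(\cS)\big)&=H(P\mid F_\cS,D^k_\cS)-H(P\mid F_\cS,D_\cS)\notag\\
&=H(E^k)-H(E^k\mid D^k_\cS,P,F_\cS).
\end{align}
Each component of $D_\cS$ belongs to $E^k$ for exactly $\alpha$ mappers $k\notin\cS$. By~\eqref{eq:shearer}, the sum over these $k$ is at least
\begin{equation}
\alpha H(D_\cS)-\alpha H(D_\cS\mid P,F_\cS)=\alpha\,I(P;D_\cS\mid F_\cS)=\alpha\sum_{i\in[j]}e_i(\cS),
\end{equation}
as required. \qed

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

\subsection{The Renewal Density}

On $(0,1]$, define
\begin{equation}
\rho_1(y)\coloneqq\alpha(1-y)^{\alpha-1},\qquad
\rho_{n+1}(y)\coloneqq\int_y^1\rho_n(z)\rho_1(y/z)\,\frac{dz}{z},\qquad
\rho\coloneqq\sum_{n\geq1}\rho_n.
\end{equation}
By induction, $0\leq\rho_n(y)\leq\alpha^n(\ln(1/y))^{n-1}/(n-1)!$. So the series converges locally uniformly, $\rho$ is continuous, and
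\begin{equation}\label{eq:renewal}
\rho(y)=\rho_1(y)+\int_y^1\rho(z)\rho_1(y/z)\,\frac{dz}{z}.
\end{equation}
The function $\rho_n$ is the density of a product of $n$ independent variables with density $\rho_1$. The beta integral gives $\int_0^1\rho_1(y)y^t\,dy=\binom{t+\alpha}{\alpha}^{-1}$, and hence $\int_0^1\rho_n(y)y^t\,dy=\binom{t+\alpha}{\alpha}^{-n}$. Summing over $n$ shows that $\omega\coloneqq\rho/\rho_1$ satisfies~\eqref{eq:Wmoment}.

For $0<y<1$ and $z\geq y$, write
\begin{equation}
\zeta=\zeta(y,z)\coloneqq\frac{z-y}{1-y},
\end{equation}
so that $\zeta\in[0,1]$ when $z\leq1$. Dividing~\eqref{eq:renewal} by $\rho_1(y)$ gives
\begin{equation}\label{eq:omega}
\omega(y)=1+\int_y^1\rho(z)\,z^{-\alpha}\zeta^{\alpha-1}\,dz.
\end{equation}
Thus $\omega(y)\to1$ as $y\to1$. For $z\leq1$, the quantity $\zeta$ is nonincreasing in $y$. So $\omega$ is nonincreasing, and so is $\rho=\rho_1\omega$.

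\subsection{Definition of the Weights}

For $j\in[0:\alpha]$, let $\beta_j(y)\coloneqq\binom{\alpha}{j}y^j(1-y)^{\alpha-j}$ and $\Gamma_j\coloneqq\sum_{i>j}\beta_i$. For $j\in[\alpha]$, these functions satisfy
\begin{equation}\label{eq:binomial}
\Gamma_{j-1}'=\frac{j\beta_j}{y},\qquad
\Gamma_j'=\frac{(\alpha-j)\beta_j}{1-y},\qquad
\beta_j(y/z)=z^{-\alpha}\zeta^{\alpha-j}\beta_j(y).
\end{equation}
Define, for $j\in[0:\alpha]$,
\begin{equation}
\Pi_j(y)\coloneqq\Gamma_j(y)+\int_y^1\rho(z)\,\zeta^j\,\Gamma_j(y/z)\,dz.
\end{equation}
These functions are continuously differentiable on $(0,1)$, and $\Pi_\alpha=0$. We set
\begin{equation}
p_j\coloneqq\frac{\Pi_{j-1}-\Pi_j}{\beta_j}\quad(j\in[\alpha]),\qquad
f_j\coloneqq\frac{\Pi_j'}{\Gamma_j'}\quad(j\in[0:\alpha-1]),\qquad
f_\alpha\coloneqq\omega.
\end{equation}
Since $\Gamma_0'=\rho_1$ and $\Gamma_0(1)=1$, equation~\eqref{eq:renewal} says that $\Pi_0'=0$. Hence $f_0=0$. Next, by~\eqref{eq:binomial},
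\begin{equation}
(p_j\beta_j)'=\left(\frac{jf_{j-1}}{y}-\frac{(\alpha-j)f_j}{1-y}\right)\beta_j,\qquad
\beta_j'=\left(\frac jy-\frac{\alpha-j}{1-y}\right)\beta_j,
\end{equation}
and these two identities give~\eqref{eq:Wode}.

Now let $j\in[\alpha]$. The integrand of $\Pi_j$ vanishes at $z=y$, and we have $(1-y)\,\partial_y\zeta=-(1-\zeta)$ and $(1-y)\,\zeta\,\partial_y[\Gamma_j(y/z)]=(\alpha-j)\beta_j(y/z)$. Therefore
\begin{align}
\Pi_{j-1}-\Pi_j&=\beta_j(y)+\int_y^1\rho(z)\zeta^{j-1}\big[\beta_j(y/z)+(1-\zeta)\Gamma_j(y/z)\big]dz,\\
(1-y)\Pi_j'&=(\alpha-j)\beta_j(y)+\int_y^1\rho(z)\zeta^{j-1}\big[(\alpha-j)\beta_j(y/z)-j(1-\zeta)\Gamma_j(y/z)\big]dz.
\end{align}
By~\eqref{eq:omega} and~\eqref{eq:binomial}, $\beta_j(y)+\int_y^1\rho(z)\zeta^{j-1}\beta_j(y/z)\,dz=\omega(y)\beta_j(y)$. Dividing both displays by $\beta_j(y)$, we obtain
\begin{equation}\label{eq:pf}
p_j=\omega+d_j,\qquad(\alpha-j)f_j=(\alpha-j)\,\omega-j\,d_j,
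\end{equation}
where
\begin{equation}\label{eq:d}
d_j(y)\coloneqq\frac{1}{\beta_j(y)}\int_y^1\rho(z)\,\zeta^{j-1}(1-\zeta)\,\Gamma_j(y/z)\,dz\geq0.
\end{equation}
This proves~\eqref{eq:Wbalance} and $f_j\leq\omega$. Since $d_\alpha=0$, it also proves $p_\alpha=\omega$, so $\omega$ is continuously differentiable.

\subsection{Monotonicity and Nonnegativity}

Expanding $\Gamma_j$ in~\eqref{eq:d} and using~\eqref{eq:binomial} gives
\begin{equation}
d_j(y)=\sum_{l=1}^{\alpha-j}\frac{\beta_{j+l}(y)}{\beta_j(y)}\int_y^1\rho(z)\,z^{-\alpha}(1-\zeta)\,\zeta^{\alpha-1-l}\,dz.
\end{equation}
The integrals are nonnegative and do not depend on $j$. The ratio $\beta_{i+1}/\beta_i=\frac{\alpha-i}{i+1}\cdot\frac{y}{1-y}$ decreases in $i$, so $\beta_{j+l}/\beta_j$ decreases in $j$. The number of terms also decreases in $j$. Hence $d_1\geq\dots\geq d_\alpha$, that is, $p_1\geq\dots\geq p_\alpha$.

It remains to show that $f_j\geq0$ for $j\in[\alpha-1]$. In~\eqref{eq:d}, use $\rho(z)\leq\rho(y)=\alpha(1-y)^{\alpha-1}\omega(y)$ and $1-\zeta\leq1$, and extend the integral to $z=\infty$. Then substitute $v=y/z$, so that $\zeta=\frac{y}{1-y}\cdot\frac{1-v}{v}$, and integrate by parts. This gives
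\begin{align}
d_j(y)&\leq\frac{\rho(y)}{\beta_j(y)}\int_y^\infty\zeta^{j-1}\Gamma_j(y/z)\,dz
=\frac{\alpha\,\omega(y)}{\binom{\alpha}{j}}\int_0^1\frac{(1-v)^{j-1}}{v^{j+1}}\,\Gamma_j(v)\,dv\notag\\
&=\frac{\alpha\,\omega(y)}{j\binom{\alpha}{j}}\int_0^1\left(\frac{1-v}{v}\right)^{j}\Gamma_j'(v)\,dv
=\frac{\alpha(\alpha-j)\,\omega(y)}{j}\int_0^1(1-v)^{\alpha-1}dv=\frac{\alpha-j}{j}\,\omega(y).
\end{align}
The boundary terms vanish because $j\geq1$ and $\Gamma_j(v)=O(v^{j+1})$ as $v\to0$. By~\eqref{eq:pf}, we conclude that $f_j\geq0$. \qed

\section{Proof of Lemma~\ref{lem:convex}}\label{app:convex}

For $t\in[\Lambda-1]$, we have $\mu_t-\mu_{t+1}=\binom{\Lambda-t-1}{\alpha-1}/\binom{\Lambda}{\alpha}$. This difference is nonincreasing in $t$, positive for $t\leq\Lambda-\alpha$, and zero afterwards. So $\bar\mu$ is convex and nonincreasing.

Let $\Psi$ be the piecewise linear function through the points $(\mu_t,L_t)$ for $t\in[\Lambda-\alpha+1]$. Since $\mu_t=L_t=0$ for $t\geq\Lambda-\alpha+1$, we have $\bar L=\Psi\circ\bar\mu$. For $t\in[\Lambda-\alpha]$, the slope of $\Psi$ on $[\mu_{t+1},\mu_t]$ is
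\begin{equation}
\frac{L_t-L_{t+1}}{\mu_t-\mu_{t+1}}=\frac{1}{G_t}+\frac{\Lambda-\alpha-t}{\alpha}\left(\frac{1}{G_t}-\frac{1}{G_{t+1}}\right).
\end{equation}
By~\eqref{eq:Wmoment}, the sequence $1/G_t$ is positive, decreasing and convex. The slope is therefore positive and nonincreasing in $t$. As $\mu_t$ decreases in $t$, the function $\Psi$ is nondecreasing and convex. \qed

\end{document}
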